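\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{Definition}[lemma]{Definition}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{rem}[lemma]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[An elementary proof of the tangential touch]{An elementary proof of
the tangential touch for the two-phase obstacle-like problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andersson, Matevosyan and Mikayelyan showed that the free boundary of a
solution of
\[
\Delta u=\lambda_+\chi_{\{u>0\}}-\lambda_-\chi_{\{u<0\}},\qquad\lambda_\pm>0,
\]
in a half-ball is tangent to the flat boundary at points where the
$C^{2,Dini}$ boundary data vanish to second order, and that the tangency is
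uniform among non-degenerate solutions. We give a short proof of both
statements. It uses only classical facts about the Laplacian, and needs
neither the Alt--Caffarelli--Friedman and Weiss formulae, nor $C^{1,1}$
estimates, nor the theory of the one-phase problem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Problem}

The equation
\begin{equation}\label{main}
\Delta u=\lambda_+\chi_{\{u>0\}}-\lambda_-\chi_{\{u<0\}},\qquad\lambda_\pm>0,
\end{equation}
goes back to G.~S.~Weiss \cite{W2}. Its interior theory was developed by
N.~N.~Uraltseva \cite{U} and by H.~Shahgholian, Uraltseva and Weiss
\cite{SUW}. We are concerned with a weak solution $u\in W^{1,2}(B_1^+)$ in
the unit half-ball of $\R^n$, $n\ge2$, whose trace $f$ on
$\Pi=\{x_1=0\}$ satisfies
\begin{equation}\label{cond}
f\in C^{2,Dini}(B_1\cap\Pi),\qquad f(0)=|\nabla f(0)|=|D^2f(0)|=0.
\end{equation}
The first condition means that $|D^2f(x)-D^2f(y)|\le\omega(|x-y|)$ for a
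(non-decreasing) modulus of continuity $\omega$ with
$\int_0^1\omega(s)s^{-1}ds<\infty$.

J.~Andersson, N.~Matevosyan and H.~Mikayelyan \cite{AMM} proved that the
free boundary of $u$ can reach the origin only tangentially to $\Pi$.
For the one-phase problem with zero data this was known from
\cite{AU} and \cite{SU}. Later work treats non-tangential touch \cite{AM},
fully nonlinear obstacle problems \cite{IM}, \cite{I}, and the Alt--Phillips
problem \cite{WY}.

The proof in \cite{AMM} rests on a classification of solutions in the
half-space. These are reduced to two dimensions by the
Alt--Caffarelli--Friedman formula \cite{ACF} and the second derivative bounds
of \cite{U}. Their blow-downs are found from Weiss' formula \cite{W1} and an
ODE, a barrier excludes a change of sign, and the one-phase classification
of \cite{SU} completes the list. We keep the general plan of blowing up at a
free boundary point in a cone, but use none of these steps. The proof is
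shortened in three places.

\begin{itemize}
\item For a half-space solution $U$ and a tangential direction $e$, we apply
the mean value inequality to the single subharmonic function $|D_eU|$. This
gives $D_eU=0$ directly (Proposition \ref{global}).
\item Quadratic growth follows from comparison with one polynomial in a slab
(Lemma \ref{growth}). This replaces a dyadic compactness argument, and the
final blow-up no longer splits into cases.
\item A degenerate solution vanishes identically near the vertex of every
cone (Lemma \ref{nondeg}). So the theorem for a single solution follows from
the uniform one, without a blow-up of its own.
\end{itemize}

The closest precedent for the first point is the work of E.~Indrei and
A.~Minne \cite{IM}, continued in \cite{I}. For a different equation, with
zero data, they avoid monotonicity formulae by maximizing $D_eu/x_1$, and
reach, as we do, a limit whose tangential derivative is a multiple of $x_1$.
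Their argument uses $C^{1,1}$ estimates up to the boundary and the boundary
Harnack principle. Other borrowed ideas are credited where they appear.

\subsection{Notations}

We mostly follow \cite{AMM}.

\begin{tabbing}
$x=(x_1,x')$\hspace{12mm} \= a point of $\R\times\R^{n-1}$,\\
$\R^n_+$, $\Pi$ \> $\{x_1>0\}$, $\{x_1=0\}$,\\
$B_r$, $B_r^+$ \> $\{|x|<r\}$, $B_r\cap\R^n_+$,\\
$K_\epsilon$ \> the cone $\{x_1>\epsilon|x'|\}$,\\
$e_1$ \> $(1,0,\dots,0)$,\\
$D_e$ \> the derivative along a unit vector $e$,\\
$\Omega_u^\pm$, $\Lambda_u$ \> $\{\pm u>0\}$, $\{u=|\nabla u|=0\}$,\\
$\Gamma_u$ \> the free boundary
$(\partial\Omega_u^+\cup\partial\Omega_u^-)\cap B_1^+$,\\
$u_s(x)$ \> the rescaling $u(sx)/s^2$.
\end{tabbing}

\subsection{Two examples}

The solutions $\frac{\lambda_+}{2}\max(x_1-a,0)^2$, $a>0$, vanish on $\Pi$
and have a free boundary point at $ae_1$. A uniform statement has to exclude
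such behaviour, and condition \eqref{ND} below does so.

If $\lambda_+=\lambda_-=0$ were allowed, then $x_1x_2$ would be a solution
whose zero set meets $\Pi$ at a right angle. Its derivative along the
$x_2$-axis is $x_1$. In Section \ref{secglobal} we shall see that a
tangential derivative of this form is the only thing to be ruled out.

\section{Main results}

Theorems A and B and Corollary \ref{density} are the results of \cite{AMM}.

\begin{thmA}
Let $u$ solve \eqref{main} in $B_1^+$ with data satisfying \eqref{cond}.
Then for every $\epsilon>0$ there is $\rho>0$ such that
$\Gamma_u\cap K_\epsilon\cap B_\rho=\emptyset$. Thus, if
$0\in\overline\Gamma_u$, the free boundary is tangent to $\Pi$ at $0$.
\end{thmA}

The behaviour of $u$ in the cones depends on whether there are
$c_0,r_0>0$ with
\begin{equation}\label{ND}
\sup_{B_r^+}|u|\ge c_0r^2\qquad\text{for }0<r<r_0.
\end{equation}

\begin{cor}\label{density}
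In the setting of Theorem A, one of the sets
$E=\Omega_u^+,\Omega_u^-,\Lambda_u$ satisfies $|E\cap B_r^+|/|B_r^+|\to1$ as
$r\to0$. It is one of the first two if \eqref{ND} holds for some $c_0,r_0$,
and the third otherwise.
\end{cor}

\begin{Definition}
A solution $u$ of \eqref{main} in $B_1^+$ belongs to
$\mathcal P=\mathcal P(M,R,c_0,r_0)$ if it satisfies \eqref{cond},
\eqref{ND} and
\[
\|u\|_{L^\infty(B_1^+)}\le M,\qquad \|f\|_{C^2(B_1\cap\Pi)}\le R,\qquad
\int_0^1\frac{\omega(s)}{s}\,ds\le R.
\]
The modulus $\omega$ may depend on $u$.
\end{Definition}

\begin{thmB}
There are $\tilde r>0$ and a modulus of continuity $\sigma$, depending only
on $n$, $\lambda_\pm$, $M$, $R$, $c_0$ and $r_0$, such that every
$u\in\mathcal P$ satisfies
\[
\Gamma_u\cap B_{\tilde r}\ \subset\ \{u=0\}\cap B_{\tilde r}^+\ \subset\
\{x:x_1<|x'|\sigma(|x'|)\}.
\]
\end{thmB}

\begin{rem}
In \cite{AMM} the members of $\mathcal P$ are also required to satisfy
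$0\in\overline\Gamma_u$. We shall not need this.
\end{rem}

\section{Technicalities}

\subsection{Compactness and subharmonicity}

The only regularity result we quote is the standard estimate for Poisson's
equation. If $u\in W^{1,2}(B_{2r}^+)$ has bounded Laplacian and trace
$f\in C^2$ on $\Pi$, then
\begin{equation}\label{C1}
\|u\|_{C^{1,1/2}(\overline{B_r^+})}\le C(n,r)\bigl(\|u\|_{L^2(B_{2r}^+)}
+\|\Delta u\|_{L^\infty(B_{2r}^+)}+\|f\|_{C^2(B_{2r}\cap\Pi)}\bigr).
\end{equation}
This is the interior estimate \cite[Chapter 8]{GT} applied to the odd
reflection of $u(x)-f(x')$.

We use \eqref{main} only through its consequence
\begin{equation}\label{E}
u\in C^1,\qquad-\lambda_-\le\Delta u\le\lambda_+,\qquad
\Delta u=\pm\lambda_\pm\ \text{ in }\Omega_u^\pm,
\end{equation}
understood in the sense of distributions. Property \eqref{E} is preserved by
translations and by the rescalings $u_s$. It also passes to $C^1_{loc}$
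limits, because near a point where the limit is not zero the approximating
functions eventually have its sign. By a \emph{global solution} we mean a
function in $C^1_{loc}(\overline{\R^n_+})$ that satisfies \eqref{E} in
$\R^n_+$ and vanishes on $\Pi$.

The following observation goes back to \cite{U}.

\begin{lemma}\label{sub}
If $u$ satisfies \eqref{E}, then $|u|$ and all $|D_eu|$ are subharmonic.
\end{lemma}

\begin{proof}
Let $v$ also satisfy \eqref{E}. Near a point where $u>v$ we have $u>0$ or
$v<0$, and in either case $\Delta u\ge\Delta v$. By symmetry, $|u-v|$ is
subharmonic where it is positive. At its zeros the sub-mean value inequality
is trivial, so it is subharmonic everywhere. For the first claim take $v=0$.
For the second take $v=u(\cdot+se)$, divide by $s$ and let $s\downarrow0$.
\end{proof}

\subsection{Non-degeneracy and growth}

The usual non-degeneracy argument of L.~A.~Caffarelli \cite{C} works up to
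$\Pi$, provided its paraboloid is centred in a cone.

\begin{lemma}\label{nondeg}
Let $u$ be as in Theorem A. Suppose that, for some $\epsilon>0$, the set
$K_\epsilon\cap\{u\ne0\}$ has points arbitrarily close to $0$. Then
\eqref{ND} holds with $c_0=\min(\lambda_\pm)/(2n)$ and some $r_0>0$.
\end{lemma}

\begin{proof}
For $x\in\Pi$ and $y\in K_\epsilon$ we have
$|x|\le|x-y|+y_1/\epsilon\le(1+1/\epsilon)|x-y|$. Since $f(x)=o(|x|^2)$,
there is $r_0\in(0,\frac12)$ such that
\[
|f(x)|\le c_0|x-y|^2\qquad\text{for all }x\in\Pi\cap B_{r_0},\ y\in K_\epsilon.
\]
Let $r<r_0$ and take $y\in K_\epsilon\cap B_r$ with $u(y)\ne0$. The function
$|u(x)|-c_0|x-y|^2$ is subharmonic in $B_r^+\cap\{u\neq0\}$ and positive at
$y$. It is non-positive on $\{u=0\}$ and on $\Pi\cap B_{r_0}$, so it is
positive somewhere on $\partial B_r\cap\R^n_+$. Hence
$\sup_{B_r^+}|u|\ge c_0(r-|y|)^2$. Now let $y\to0$.
\end{proof}

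In the next two lemmas $C$ denotes constants depending only on $n$,
$\lambda_\pm$, $M$ and $R$. By \eqref{C1}, every $u\in\mathcal P$ has
$|\nabla u|\le C$ in $\overline{B_{1/2}^+}$. Both proofs use the barrier
\[
\psi_t(x)=|x|^2+(n+1)x_1(t-x_1),
\]
which satisfies
\[
\Delta\psi_t=-2,\qquad
|x|^2\le\psi_t\le|x|^2+(n+1)tx_1\quad\text{for }0\le x_1\le t.
\]
The first estimate, and the idea of proving it with a harmonic majorant, are
taken from \cite{AMM}.

\begin{lemma}\label{tang}
If $u\in\mathcal P$ and $e\perp e_1$, then $|D_eu(x)|\le C|x|$ in
$\overline{B_{1/2}^+}$.
\end{lemma}

\begin{proof}
Consider the Poisson integral
\[
h(x)=c_n\int_{\Pi\cap B_1}\frac{x_1}{|x-y|^n}\,|D_ef(y)|\,dy,
\]
where $c_n$ gives the kernel mass one on $\Pi$. For $|y|\le2|x|$ we use
$|D_ef(y)|\le C|y|\le 2C|x|$. For $|y|>2|x|$ we use
$|D_ef(y)|\le|y|\omega(|y|)$ and $|x-y|\ge|y|/2$. This gives
\[
0\le h(x)\le C|x|+Cx_1\int_0^1\frac{\omega(s)}s\,ds\le C|x|.
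\]
On the flat part of $\partial B_{1/2}^+$ we have $|D_eu|=h$, and on the
spherical part $|D_eu|\le C\psi_1$. By Lemma \ref{sub} and the maximum
principle, $|D_eu|\le h+C\psi_1\le C|x|$ in $B_{1/2}^+$.
\end{proof}

\begin{lemma}\label{growth}
If $u\in\mathcal P$ vanishes at a point $z\in K_\epsilon\cap B_{1/2}$, then
\[
\sup_{B_t^+}|u|\le C(1+\epsilon^{-2})\,t^2\qquad\text{for }z_1\le t<\tfrac12.
\]
\end{lemma}

\begin{proof}
Put $a=u(te_1)/t$, $v=u-ax_1$ and $S=B_{1/2}\cap\{0<x_1<t\}$. Since $u(0)=0$,
we have $|a|\le C$, so $|v|\le C|x|^2$ on the spherical part of $\partial S$.
On the two flat parts, Lemma \ref{tang} gives
\[
|v(x)|=|u(x_1,x')-u(x_1,0)|\le C|x|^2.
\]
As $|\Delta v|\le\max(\lambda_\pm)$, the maximum principle yields
$|v|\le C\psi_t$ in $\overline S$. At the point $z$ this gives
\[
|a|z_1\le C(|z|^2+tz_1)\le C(1+\epsilon^{-2})\,tz_1 .
\]
Hence $|u|\le|a|t+C\psi_t\le C(1+\epsilon^{-2})t^2$ in $B_t^+\subset S$.
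\end{proof}

\subsection{Monotonicity of half-spherical means}

For a function $w$ in the half-space set
\[
I(r,w)=r^{-n-1}\int_{\partial B_r\cap\R^n_+}x_1w\,d\mathcal H^{n-1}.
\]
The next lemma is the half-space form of the mean value inequality. It is
classical in Phragm\'en--Lindel\"of theory (see L.~V.~Ahlfors \cite{Ah} for
$n=2$ and \"U.~Kuran \cite{K} for higher dimensions), and we include the
proof.

\begin{lemma}\label{mean}
Let $w$ be continuous in $\overline{\R^n_+}$, subharmonic in $\R^n_+$ and
zero on $\Pi$, with $0\le w\le L|x|$ for some $L$. Then $I(r,w)$ is
non-decreasing in $r$. If it is constant, then $w=mx_1$ for some $m\ge0$.
\end{lemma}

\begin{proof}
Extend $w$ to be odd in $x_1$. Fix $s>0$ and let $h$ be harmonic in $B_s$
with $h=w$ on $\partial B_s$. Then $h$ is odd in $x_1$, so it vanishes on
$\Pi$, and $w\le h$ in $B_s^+$. By the divergence theorem and the mean value
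property,
\[
2I(r,h)=r^{-n}\int_{B_r}D_{e_1}h\,dx=|B_1|\,D_{e_1}h(0)\qquad\text{for }r<s.
\]
By continuity $I(s,h)$ has the same value, and so
\[
I(r,w)\le I(r,h)=I(s,h)=I(s,w).
\]
If $I(\cdot,w)$ is constant, this forces $w=h$ in $B_s$. As $s$ is arbitrary,
$w$ is then harmonic in $\R^n$, and Liouville's theorem gives $w=mx_1$.
\end{proof}

\section{Global solutions}\label{secglobal}

\begin{prop}\label{global}
Let $U$ be a global solution such that, for some $L$,
\begin{equation}\label{bounds}
|U(x)|\le L(1+|x|^2),\qquad |D_eU(x)|\le L|x|\quad\text{for all }e\perp e_1.
\end{equation}
Then $U$ depends only on $x_1$.
\end{prop}

\begin{proof}
The rescalings $U_s$, $s\ge1$, also satisfy \eqref{bounds}. By \eqref{C1}
there are $s_j\to\infty$ such that $U_{s_j}$ converges in
$C^1_{loc}(\overline{\R^n_+})$ to a global solution $V$, which satisfies
\eqref{bounds} as well.

Fix $e\perp e_1$. By Lemma \ref{sub}, we may apply Lemma \ref{mean} to
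$|D_eU|$ and to $|D_eV|$. For every $r>0$,
\begin{equation}\label{limit}
I(r,|D_eV|)=\lim_{j\to\infty}I(rs_j,|D_eU|)=\sup_{s>0}I(s,|D_eU|).
\end{equation}
The right side does not depend on $r$, so $|D_eV|=mx_1$ for some $m\ge0$.

Suppose that $m>0$. Then $D_eV$ has one sign in $\R^n_+$, and after replacing
$e$ by $-e$ if necessary, $D_eV=mx_1$. Thus
\[
V(x+\tau e)=V(x)+\tau mx_1\qquad\text{for all }\tau\in\R .
\]
All these translates satisfy \eqref{E}, and all have the same Laplacian as
$V$. On the ball $\{|x-e_1|<\frac12\}$ they are positive when $\tau$ is large
and negative when $-\tau$ is large. Hence $\lambda_+=\Delta V=-\lambda_-$ on
this ball, which is absurd.

Therefore $m=0$, and \eqref{limit} gives $D_eU\equiv0$.
\end{proof}

\section{Proofs}

We first deduce Theorem A from Theorem B, and then prove the latter.

\begin{proof}[Proof of Theorem A and Corollary \ref{density}]
Suppose that \eqref{ND} fails for all $c_0,r_0$. By Lemma \ref{nondeg}, for
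every $\epsilon>0$ there is $\rho>0$ such that $u\equiv0$ in
$K_\epsilon\cap B_\rho$. This open set then lies in $\Lambda_u$ and does not
meet $\Gamma_u$.

Suppose that \eqref{ND} holds. By \eqref{C1} the rescaling $u_{1/2}$ is
bounded in $B_1^+$, so it belongs to some class $\mathcal P$. By Theorem B,
for every $\epsilon>0$ there is $\rho>0$ such that $u$ has no zero in
$K_\epsilon\cap B_\rho$. This connected set therefore misses $\Gamma_u$ and
lies in $\Omega_u^+$ or in $\Omega_u^-$. The sign is that of $u(te_1)$ for
small $t>0$, so it does not depend on $\epsilon$.

This proves the theorem. The corollary follows because
$|K_\epsilon\cap B_r|/|B_r^+|$ is independent of $r$ and tends to $1$ as
$\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The first inclusion holds because $u$ is continuous. For the second, we claim
that for every $\epsilon>0$ there is $\rho>0$ such that no $u\in\mathcal P$
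has a zero in $K_\epsilon\cap B_\rho$.

If not, there are $u^j\in\mathcal P$ and $z^j\in K_\epsilon$ with
$u^j(z^j)=0$ and $z^j\to0$. Let $d_j>0$ be the first coordinate of $z^j$, and
set
\[
U^j(x)=\frac{u^j(d_jx)}{d_j^2},\qquad x\in B^+_{1/(2d_j)}.
\]
By Lemmas \ref{tang} and \ref{growth}, the $U^j$ satisfy \eqref{bounds} with
$L$ independent of $j$. Their boundary data tend to zero in
$C^2_{loc}(\Pi)$. Indeed, \eqref{cond} holds, and every modulus admitted in
$\mathcal P$ obeys
\[
\omega(s)\log\frac1s\le\int_s^1\frac{\omega(t)}t\,dt\le R\qquad\text{for }0<s<1.
\]
By \eqref{C1}, a subsequence of $U^j$ converges in
$C^1_{loc}(\overline{\R^n_+})$ to a global solution $U$ satisfying
\eqref{bounds}. Condition \eqref{ND} gives $\sup_{B_1^+}|U|\ge c_0$.

By Proposition \ref{global}, $U$ is a function of $x_1$ alone, so $|U|$ is
convex by Lemma \ref{sub}. The zeros $z^j/d_j$ of $U^j$ lie in the compact
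set $\{x_1=1,\ |x'|\le1/\epsilon\}$. Hence $U$ vanishes for $x_1=1$ as well
as for $x_1=0$, and by convexity for $0\le x_1\le1$. This contradicts
$\sup_{B_1^+}|U|\ge c_0$ and proves the claim.

It remains to choose $\sigma$. By the claim there are radii $\rho_k<\frac12$,
strictly decreasing to $0$, such that no $u\in\mathcal P$ has a zero in
$K_{1/k}\cap B_{2\rho_k}$. Let $\tilde r=\rho_1$, and let $\sigma$ be a
modulus of continuity with $\sigma(\rho_{k+1})>1/k$ for all $k\ge1$. If
$x\in B_{\tilde r}^+$ is a zero of some $u\in\mathcal P$, then $x\notin K_1$,
that is, $0<x_1\le|x'|$. Choose $k$ with $\rho_{k+1}\le|x'|<\rho_k$. Then
$|x|<2\rho_k$, so $x\notin K_{1/k}$ and
\[
x_1\le|x'|/k<|x'|\sigma(|x'|).\qedhere
\]
\end{proof}

\end{document}
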